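# Regularity of the free boundary in the fast binding limit of receptor–ligand models on evolving domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a regularity theory for the Hele-Shaw type problem on an evolving hypersurface that arises as the fast binding, quasi-steady limit of a bulk–surface model for receptors and ligands. For every smooth evolution and in every dimension, the free boundary is a Lipschitz graph in space-time and the receptor density has the optimal regularity $C^{1/2}$. On hypersurfaces of dimension at most three, the free boundary is $C^\infty$ in space and time outside a closed null set of times. For a cell membrane in $\mathbb R^3$, this set has Hausdorff dimension at most $1/2$. The motion of the domain turns the problem into a thin obstacle problem with a memory term of top order, and the analysis rests on a self-improving estimate for that term.

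## 1 Introduction

This paper concerns the free boundary problem

$$
\begin{aligned}
\Delta u&=0 &&\text{in }\Omega(t),\\
u&=u_D&&\text{on }\partial D(t),\\
\partial^\bullet w+w\,\nabla_\Gamma\cdot\mathbf V_\Gamma&=\nabla u\cdot\nu&&\text{on }\Gamma(t),\\
u\ge0,\quad w\ge0,\quad uw&=0&&\text{on }\Gamma(t),
\end{aligned}\tag{1.1}
$$

with $w(0)=w_0$. Here $u$ is the concentration of ligands outside a moving cell and $w$ is the density of free receptors on its membrane. Alphonse, Caetano, Elliott and Venkataraman [1] obtained very weak solutions of (1.1) as limits of a reaction-diffusion system. Their simulations show a sharp curve that sweeps across the membrane and leaves it depleted of receptors. Their theory, however, only yields a bounded measurable function $w$. We prove that the curve exists and that it is smooth at almost every time.

### 1.1 Mathematical setting

Let $\Omega(0)\subset\mathbb R^{d+1}$ be a smooth bounded domain whose boundary is the disjoint union of a connected closed hypersurface $\Gamma(0)$ and an outer boundary $\partial D(0)$. For $t\in[0,T]$, these sets are carried to $\Omega(t)$, $\Gamma(t)$, $\partial D(t)$ by a smooth family of diffeomorphisms $\Phi_t$ with $\Phi_0=\mathrm{Id}$. On the membrane, $\Phi_t$ is the flow of the material velocity $\mathbf V_\Gamma$, and $\partial^\bullet$ is the corresponding material derivative. The normal $\nu$ points out of $\Omega(t)$. The data $u_D>0$ and $w_0\ge0$ are smooth. No smallness, convexity or monotonicity of the motion is assumed.

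There are three main difficulties.

- On a fixed domain, integration in time reduces (1.1) to a Signorini problem with a smooth obstacle. On an evolving domain the obstacle depends on the whole past of the solution, and a priori it is no smoother than the solution.
- Even after a gain of one derivative, the obstacle is too rough for the known analysis of singular points. We construct its Taylor expansion point by point, together with the frequency.
- The obstacle has its singularities on the free boundary itself. Higher regularity results such as [15] therefore do not give smoothness.

### 1.2 Outline of paper and our contributions

The results are stated in Section 2, and Section 3 collects the tools. In Section 4 we prove the Lipschitz bound and optimal regularity. Section 5 attaches a frequency to each free boundary point. Sections 6 and 7 treat the singular and the regular points.

All of the closest earlier work concerns fixed domains. The link between (1.1) and the Signorini problem is due to Elliott, Ranner and Venkataraman [8]. Regularity at almost every time was proved for the classical Hele-Shaw and Stefan problems in low dimensions by Figalli, Ros-Oton and Serra [12, 13]. For monotone families of Signorini problems on a hyperplane, generic regularity was studied in [10] and proved for $d\le3$ by Fernández-Real and Torres-Latorre [11]; see [4] for general obstacles. Carducci, Colombo and Torres-Latorre [5] recently treated the heat equation above a fixed hyperplane. For $d\le3$ and almost every time they obtain $C^{1,\alpha}$ fronts, which are smooth when the initial density is constant. We reach the same range of dimensions for (1.1) on arbitrary evolving hypersurfaces, with smoothness in space and time for all smooth data.

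Several ideas are borrowed. The combination of dimension reduction and cleaning comes from [12], and Lemmas 6.1 and 6.2 adapt arguments of [10, 11]. Truncated frequencies go back to [3]. Linearisation at integer frequencies is used in [9, 19]. Sliding arguments for hitting times appear in [16], and in [6] the regularity of a hitting time controls the source term of an obstacle problem. The new ingredients are the self-improving estimate of Proposition 4.4, the induction between memory and frequency in Section 5, the covering estimate of Lemma 6.4, and the bootstrap of Section 7.3.

### 1.3 Notation and functional framework

We work on $\Omega=\Omega(0)$ and $\Gamma=\Gamma(0)$, and keep the letters $u,u_D$ for the pullbacks. With $J(\cdot,t)$ the Jacobian of $\Phi_t|_\Gamma$, set

$$W(t)=J(t)\,w(t)\circ\Phi_t,\qquad U(t)=\int_0^t u(s)|_\Gamma\,ds .$$

The Dirichlet form of $\Omega(t)$ pulls back to $a_t(v,\eta)=\int_\Omega A(t)\nabla v\cdot\nabla\eta$. Let $H^1_e$ consist of the functions in $H^1(\Omega)$ vanishing on $\partial D(0)$. For $f$ on $\Gamma$, let $E_tf$ be its $a_t$-harmonic extension vanishing on $\partial D(0)$. The Dirichlet-to-Neumann map and its inverse are

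$$\Lambda_tf=A\nabla E_tf\cdot\nu,\qquad N_t=\Lambda_t^{-1}.$$

Let $u_*(t)$ be $a_t$-harmonic, equal to $u_D$ on $\partial D(0)$ and to $0$ on $\Gamma$. By Hopf's lemma, $q:=-A\nabla u_*\cdot\nu\ge q_0>0$ on $\Gamma$.

A dot denotes a time derivative, and $\dim$ is Hausdorff dimension. In local coordinates we write $z=(\xi,y)\in\mathbb R^d\times[0,\infty)$, with half balls $B_r^+$ and flat parts $B_r'$. We write $\|V\|_r$ for the root mean square of $V$ on $B_r^+$. The letter $\gamma$ denotes a small positive exponent that depends only on $d$ and may decrease from line to line.

## 2 The free boundary on an evolving surface; main results

We use the notion of solution of [1, §2.3.1], written on the initial domain.

**Definition 2.1.** A *weak solution* of (1.1) is a pair of non-negative functions $u\in L^2(0,T;H^1(\Omega))$ and $W\in L^2(\Gamma\times(0,T))$ such that $u=u_D$ on $\partial D(0)$, $uW=0$ on $\Gamma$, and

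$$\int_0^Ta_t(u,\eta)\,dt+\int_\Gamma w_0\eta(0)+\int_0^T\!\!\int_\Gamma W\partial_t\eta=0$$

for all smooth $\eta$ vanishing on $\partial D(0)$ and at $t=T$.

The following results hold for every weak solution, and hence for the limits constructed in [1].

### 2.1 The depletion time and optimal regularity

**Theorem 2.2.** *There is a Lipschitz function $\tau:\Gamma\to[0,T]$ such that, for $0<t<T$,*

$$\{W(t)>0\}=\{\tau>t\},\qquad \{U(t)>0\}=\{\tau<t\}.\tag{2.1}$$

*Moreover, $\|w(t)\|_{C^{1/2}(\Gamma(t))}+\|U(t)\|_{C^{1,1/2}(\Gamma)}\le C$ for all $t\in[0,T]$.*

We call $\tau$ the *depletion time* and $\mathcal F(t)=\{\tau=t\}$ the *free boundary*. Its position in space is $\Phi_t(\mathcal F(t))$. A point $x$ of $G=\{0<\tau<T\}$ is *singular* if

$$W(x',\tau(x))=o\big(\operatorname{dist}(x,x')^{1/2}\big)\quad\text{as }x'\to x,$$

and *regular* otherwise. Let $\Sigma$ be the set of singular points and $\mathcal S=\tau(\Sigma)$ the set of singular times.

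### 2.2 Smoothness at almost every time

**Theorem 2.3 (Regular points).** *The set $\Sigma$ is closed in $G$, and $\mathcal S$ is closed in $(0,T)$.*

1. *Near a regular point of $\mathcal F(t)$, the set $\mathcal F(t)$ is a $C^{1,\gamma}$ hypersurface of $\Gamma$ separating the two sets in (2.1). On the side where it is positive, $W(t)$ is comparable to $\operatorname{dist}(\cdot,\mathcal F(t))^{1/2}$.*
2. *On $\tau^{-1}((0,T)\setminus\mathcal S)$, the function $\tau$ is $C^\infty$ and $\nabla\tau\ne0$.*

**Theorem 2.4 (Singular points).** *There is $\alpha_d>0$, depending only on $d$, such that:*

1. *if $d\le2$, then $\dim\mathcal S\le1/2$;*
2. *if $d=3$, then $\dim\mathcal S\le1-\alpha_d$;*
3. *if $d\ge4$, then $\dim(\Sigma\cap\mathcal F(t))\le d-3-\alpha_d$ for almost every $t$.*

In particular, **for $d\le3$, outside a closed null set of times, the free boundary is a smooth family of smooth closed hypersurfaces of $\Gamma(t)$**, possibly empty.

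**Remark 2.5.** The exponent $1/2$ in Theorem 2.2 is optimal by Theorem 2.3(1). Exceptional times are also unavoidable. Given a solution and a compact set $K\subset\{\tau>t_1\}$, choose $\chi\in C_c^\infty(\{\tau>t_1\};[0,1])$ with $\{\chi=1\}=K$. The function $\chi W(t_1)$ is smooth by Lemma 4.3. Up to time $t_1$, the solution with datum $w_0-\chi W(t_1)$ is $(u,W-\chi W(t_1))$. Its free boundary at time $t_1$ is $\mathcal F(t_1)\cup K$, and $K$ may be a Cantor set of positive area.

We do not know whether $\mathcal S$ is null for $d\ge4$. We do not treat the limits in [1] that keep the time derivative in the bulk.

### 2.3 Biological implications

For $d=2$ and almost every time, finitely many smooth closed curves divide the membrane into perfectly absorbing and perfectly reflecting patches. These curves never stall relative to the membrane, because $\tau$ is Lipschitz. Patches can appear, merge or vanish only at times in $\mathcal S$. At other times, the level curve $\{w=\varepsilon\}$ lies within $O(\varepsilon^2)$ of the free boundary.

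## 3 Preliminary results

### 3.1 The Dirichlet-to-Neumann map

The maps $\Lambda_t$ and $N_t$ are smooth families of classical elliptic pseudodifferential operators of orders $1$ and $-1$. An operator of order $m$ maps $C^s$ to $C^{s-m}$ when $s$ and $s-m$ are positive non-integers. The $k$th derivatives of its kernel are $O(\operatorname{dist}^{-d-m-k})$ when $m+k>0$. See [20, Chapters 7 and 13].

By the maximum principle, $\Lambda_tf(x)\ge0$ if $f$ is continuous, attains a non-negative maximum over $\Gamma$ at $x$, and is $C^{1,\alpha}$ near $x$. If $\Theta_h$ is the flow of a smooth vector field $X$, then $[\Lambda_t,X]$ has order one. Integrating along the flow gives

$$\|\Lambda_t(f\circ\Theta_h)-(\Lambda_tf)\circ\Theta_h\|_\infty\le C|h|\,\|f\|_{C^{1,\alpha}}.\tag{3.1}$$

**Lemma 3.1.** *Let $B$ have integer order $m$, and let $s$ and $s-m$ be positive non-integers. Suppose that $\|f\|_{C^s}\le C$, and that $|D^kf|\le C_kR^{s-k}$ on $B_R(x)$ for all $k>s$, where $R$ is small. Then $|D^kBf|\le C_k'R^{s-m-k}$ on $B_{R/2}(x)$ for all $k>s-m$.*

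*Proof.* After subtracting a smooth function with the same Taylor polynomial at $x$, we have $|f|\le C\operatorname{dist}(\cdot,x)^s$. Let $\chi$ be a cut-off between $B_{3R/4}(x)$ and $B_R(x)$. The kernel bound gives the estimate for $(1-\chi)f$. Since $\|\chi f\|_{C^l}\le CR^{s-l}$ for all $l\ge0$, the estimate for $\chi f$ follows by interpolation between the $C^{k-1/2}$ and $C^{k+1/2}$ norms of $B(\chi f)$. ∎

### 3.2 The thin obstacle problem

For a smooth metric $g=dy^2+g_{ij}(\xi,y)\,d\xi^id\xi^j$, consider

$$\Delta_gV=f\ \text{ in }B_2^+,\qquad \min\{V-\phi,\,-\partial_yV-\varrho\}=0\ \text{ on }B_2'.\tag{3.2}$$

A solution is *flat* if $g$ is Euclidean and $f=\phi=\varrho=0$. For a unit vector $e\in\mathbb R^d$, put $\mathcal P_e=\operatorname{Re}(\xi\cdot e+iy)^{3/2}$. We use four known facts.

**(T1)** For $0<\alpha<1/2$,
$$\|V\|_{C^{1,\alpha}(B_1^+)}\le C\big(\|V\|_2+\|f\|_\infty+\|\phi\|_{C^{1,\alpha}}+\|\varrho\|_{C^\alpha}\big).$$
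If $f=\varrho=0$, then $\|V\|_{C^{1,1/2}(B_1^+)}\le C(\|V\|_2+\|\phi\|_{C^2})$. This is [17, Theorem 1], after one removes $f$ and $\varrho$ by solving a Neumann problem and reflects evenly.

**(T2)** For a flat solution, Almgren's frequency is non-decreasing, and it is constant only if $V$ is homogeneous [2]. Thus the spherical means of $V^2$ are log-convex in $\log r$. Sums and integrals preserve log-convexity, so the same holds for $\|V\|_r^2$ and for $\|V\|_r^2+r^{2\kappa}$.

**(T3)** A non-zero flat solution that is homogeneous of degree $\lambda>1$ has $\lambda\in\{3/2,2,3\}\cup[3+c_d,\infty)$, for some $c_d\in(0,1)$ [2, 14, 18]. If $\lambda=3/2$, it is a positive multiple of some $\mathcal P_e$. If $\lambda=2$, it is a harmonic polynomial that is even in $y$.

**(T4)** Suppose $V$ is flat and $\|V-\mathcal P_e\|_1$ is small, depending on $d$. Then its free boundary in $B'_{1/2}$ is a $C^{1,\gamma}$ hypersurface. At each of its points $\xi_0$ there are $b\in[1/2,2]$ and a unit normal $e'$ such that
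$$|\nabla V(z)-b\nabla\mathcal P_{e'}(z-\xi_0)|\le C|z-\xi_0|^{1/2+\gamma}\quad\text{in }B^+_{3/4}.$$
This is the decay estimate given by the epiperimetric inequality [2, 7], interpolated with (T1).

**Lemma 3.2.** *Let $V$ solve (3.2), with $\|V\|_2\le1$ and*
$$\|g-I\|_{C^1}+\|f\|_\infty+\|\phi\|_{C^{1,1/4}}+\|\varrho\|_{C^{1/4}}\le\varepsilon$$
*for a small $\varepsilon$. Then some flat solution $\bar V$ in $B_1^+$ satisfies $\|V-\bar V\|_1\le C\varepsilon$ and $\|V-\bar V\|_{C^1(B^+_{1/2})}\le C\varepsilon^\gamma$.*

*Proof.* Put $\tilde V=V-\phi(\xi)$. By (T1), for $\eta$ vanishing on the half sphere,
$$\int_{B_1^+}\nabla\tilde V\cdot\nabla\eta=\int_{B_1'}\omega\eta+O(\varepsilon)\|\nabla\eta\|_{L^2},\qquad\text{where }\omega\ge0,\ \omega\tilde V=0.$$
Let $\bar V$ be the flat solution equal to $\tilde V$ on the half sphere. Take $\eta=\tilde V-\bar V$ and use the variational inequality for $\bar V$. This gives $\|\nabla\eta\|_{L^2}\le C\varepsilon$. The $C^1$ bound follows by interpolation with (T1). ∎

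We also use the Hölder stability of the Cauchy problem. If $V$ is harmonic, $\|V\|_{C^1(B_2^+)}\le1$, and $|V|+|\partial_yV|\le\varepsilon$ on $B_2'$, then $|V|\le C\varepsilon^\gamma$ in $B_1^+$. To see this, extend $V$ by zero, subtract the two layer potentials, and apply the three-ball inequality.

### 3.3 Two facts from geometric measure theory

These are [12, Proposition 7.3 and Corollary 7.8], read in charts. Let $K\subset\Gamma$.

**(G1)** Let $f:K\to\mathbb R$. Suppose that for every $x\in K$ and $\varepsilon>0$ there is $\rho>0$ such that, for all $r<\rho$, the set $K\cap \overline{B_r(x)}\cap\{|f-f(x)|\le\rho\}$ lies within $\varepsilon r$ of an $m$-plane through $x$. Then $\dim K\le m$.

**(G2)** Let $\dim K\le\beta$, where $1\le\beta\le d$. Suppose that for every $x\in K$ and $\varepsilon>0$, we have $|\tau(x')-\tau(x)|=O(\operatorname{dist}(x,x')^{\theta-\varepsilon})$ as $x'\to x$ in $K$. If $\theta>\beta$, then $\dim\tau(K)\le\beta/\theta$. If $\theta\le\beta$, then $\dim(K\cap\{\tau=t\})\le\beta-\theta$ for almost every $t$.

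## 4 Uniform bounds

### 4.1 An obstacle problem with memory

By Definition 2.1, $W\in H^1(0,T;H^{-1/2}(\Gamma))$ and $\partial_tW=\Lambda_tu-q$. Integrating this equation, and its equivalent form $u=N_t(\partial_tW+q)$, gives

$$W(t)=\Lambda_tU(t)-F(t),\qquad F(t)=\int_0^tq\,ds-w_0+\int_0^t\dot\Lambda_sU(s)\,ds,\tag{4.1}$$

$$U(t)=N_tW(t)+\varphi(t),\qquad \varphi(t)=\int_0^tN_sq\,ds-N_0w_0-\int_0^t\dot N_sW(s)\,ds.\tag{4.2}$$

Note that $F(t)=\Lambda_t\varphi(t)$.

**Lemma 4.1.** *We have $u\le\max u_D$. The function $W$ is non-increasing in time, and $U(t)W(t)=0$ for every $t$.*

*Proof.* For almost every $t$, the function $W$ is differentiable at $t$ with derivative $a_t(u(t),\cdot)$, and $u(t)W(t)=0$. If $0\le\eta\in H^1_e$ and $\eta W(t)=0$, then $s\mapsto\langle W(s),\eta\rangle$ has a minimum at $t$. Hence $a_t(u,\eta)=0$.

The choice $\eta=(u-\max u_D)_+$ gives the first claim. Next take $\eta=\chi\min(u/\varepsilon,1)$ with $0\le\chi\in H_e^1$ smooth. Dropping a non-negative term and letting $\varepsilon\to0$ gives $a_t(u,\chi)\le0$, that is, $\partial_tW\le0$. Finally, $u(s)W(t)\le u(s)W(s)=0$ for almost every $s<t$. ∎

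**Lemma 4.2.** *The functions $U(t)$ and $W(t)$ are bounded in $C^{1,1/3}$ and $C^{1/3}$ respectively, and are jointly continuous. For all $s,t$,*

$$\Lambda_s\big(U(t)-U(s)\big)=W(t)-W(s)+(t-s)\big(q(s)+\mathsf r_{s,t}\big),\qquad\|\mathsf r_{s,t}\|_{C^{1/4}}\le C|t-s|^{1/16}.\tag{4.3}$$

*The function $\tau(x)=\max\{t:U(x,t)=0\}$ is continuous and satisfies (2.1).*

*Proof.* Let $S_tF$ solve the variational inequality $\min\{U,\Lambda_tU-F\}=0$. By coercivity, $S_t$ is uniformly Lipschitz from $H^{-1/2}$ to $H^{1/2}$ and continuous in $t$. By (T1), $\|S_tF\|_{C^{1,1/3}}\le C\|F\|_{C^{1/3}}$.

Lemma 4.1 and (4.1) give $U(t)=S_tF(t)$. This is a Volterra equation, so $U$ is the limit in $C([0,T];H^{1/2})$ of the Picard iterates starting from zero. They satisfy
$$\|U^{n+1}(t)\|_{C^{1,1/3}}\le C+C\int_0^t\|U^n(s)\|_{C^{1,1/3}}\,ds,$$
which gives the bounds. Since $u$ is bounded, interpolation yields $\|U(t)-U(s)\|_{C^{1,1/4}}\le C|t-s|^{1/16}$. Continuity and (4.3) now follow from (4.1).

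The second identity in (2.1) is the definition of $\tau$. If $W(x,s)>0$, then $U(x,\cdot)$ vanishes slightly beyond $s$, so $\tau(x)>s$. Conversely, let $s<t\le\tau(x)$ with $t-s$ small. Then $U(t)-U(s)\ge0$ vanishes at $x$, so the left side of (4.3) is non-positive there. Hence $W(x,s)\ge q_0(t-s)/2>0$. Both sets in (2.1) are open, so $\tau$ is continuous. ∎

Fix a small $R_0>0$ and let $R(x,s)=\min\{R_0,\operatorname{dist}(x,\mathcal F(s))\}$. In the rest of this section, $\alpha\in(0,1/2]$ is any exponent for which $U(t)$ is bounded in $C^{1,\alpha}$.

**Lemma 4.3.** *Let $B$ have order $m\in\{0,-1\}$, and let $R=R(x,s)$. For $k>\alpha-m$,*
$$|D^kBW(s)|\le C_kR^{\alpha-m-k}\quad\text{on }B_{R/4}(x).$$

*Proof.* On $B_R(x)$, either $W(s)=0$, or $U(s')=0$ for all $s'\le s$. In the second case, (4.1) and Lemma 3.1 give $|D^kW(s)|\le C_kR^{\alpha-k}$ on $B_{R/2}(x)$ for $k\ge1$. In both cases we conclude by applying Lemma 3.1 to $W(s)$. ∎

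### 4.2 The Lipschitz bound

**Proposition 4.4.** *The function $\tau$ is Lipschitz.*

*Proof.* Let $\varpi_\tau$ be the modulus of continuity of $\tau$, and let $\varpi_F$ be the supremum over $t$ of the moduli of $F(t)$. Both are subadditive. We bound each in terms of the other.

Let $h$ be small and $\operatorname{dist}(x,x')\le h$. Choose a flow $\Theta$, generated by a vector field from a fixed bounded subset of $C^\infty$, with $\Theta_hx=x'$. By (3.1) and (4.1),
$$\Lambda_t(U(t)\circ\Theta_h)\le F(t)+C(h+\varpi_F(h))\quad\text{on }\{U(t)\circ\Theta_h>0\}.$$
By (4.3), $\Lambda_tU(t+\delta)\ge F(t)+q_0\delta/2$ for small $\delta$. Take $\delta=C'(h+\varpi_F(h))$ with $C'$ large. The maximum principle gives $U(t)\circ\Theta_h\le U(t+\delta)$ whenever $t+\delta\le T$. Hence $\tau(x)\le\tau(x')+\delta$, and so

$$\varpi_\tau(h)\le C(h+\varpi_F(h)).\tag{4.4}$$

Now set $L=1+\varpi_\tau(h)/h$. By subadditivity, $|s-\tau(x)|\le CL\max\{h,R(x,s)\}$. The operator $B=\Lambda_t\dot N_s$ has order zero. The $C^\alpha$ bound and Lemma 4.3 therefore give
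$$|BW(s)(x)-BW(s)(x')|\le Ch\max\{h,R(x,s)\}^{\alpha-1}\le ChL^{1-\alpha}|s-\tau(x)|^{\alpha-1}.$$
The right side is integrable in $s$. Since $F=\Lambda_t\varphi$, (4.2) gives $\varpi_F(h)\le ChL^{1-\alpha}$. With (4.4) we obtain $L\le CL^{1-\alpha}$, so $L$ is bounded independently of $h$. ∎

### 4.3 Expansion of the memory term

**Lemma 4.5.** *Let $x\in\Gamma$ satisfy $|\tau(x')-\tau(x)|\le K\operatorname{dist}(x,x')^\theta$ for all $x'$. Let $\mu\in(2,\theta+1+\alpha)$ be a non-integer. For every $t$ there is, in a chart centred at $x$, a polynomial $p$ of degree less than $\mu$ such that*
$$\|(\varphi(t)-p)(r\,\cdot)\|_{C^{1,\alpha}(B_1')}\le Cr^\mu\quad\text{for small }r.$$
*The constant $C$ and the coefficients of $p$ are bounded in terms of $K,\theta,\mu$ and the data.*

*Proof.* Let $f_s=\dot N_sW(s)$, and note that $R_s:=R(x,s)\ge c|s-\tau(x)|^{1/\theta}$. Let $p_s$ be the Taylor polynomial of $f_s$ at $x$ of degree $n=\lfloor\mu\rfloor$. By Lemma 4.3 and the $C^{1,\alpha}$ bound on $f_s$, the norm $\|(f_s-p_s)(r\,\cdot)\|_{C^{1,\alpha}(B'_1)}$ is at most
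$$Cr^{n+1}R_s^{\alpha-n}\ \text{ if }r\le cR_s,\qquad Cr^{1+\alpha}+C\sum_{k=2}^nr^kR_s^{1+\alpha-k}\ \text{ otherwise}.$$
Both expressions are at most $Cr^\mu R_s^{1+\alpha-\mu}$. The function $R_s^{1+\alpha-\mu}$ is integrable in $s$, and it also bounds the coefficients of $p_s$. Integrate in (4.2). ∎

*Proof of Theorem 2.2.* By Proposition 4.4, Lemma 4.5 applies at every point with $\theta=1$ and $\alpha=1/3$. By Campanato's criterion, $\varphi(t)$ is bounded in $C^{2,1/4}$. The function

$$v(t)=E_tN_tW(t)\tag{4.5}$$

solves the Signorini problem with obstacle $-\varphi(t)$. By (T1) it is bounded in $C^{1,1/2}(\overline\Omega)$. Its trace is $U-\varphi$ and its conormal derivative is $W$. ∎

From now on $\alpha=1/2$.

## 5 The frequency of a free boundary point

Constants are now uniform on compact subsets of $G$. For $j\ge0$, put
$$\theta_j=1+j/4,\qquad\kappa_j=\theta_j+5/4,\qquad\mu_j=\kappa_j+1/8 .$$
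We shall construct sets $G=G_0\supset G_1\supset\cdots$ such that

$$|\tau(x')-\tau(x)|\le C_j\operatorname{dist}(x,x')^{\theta_j}\qquad(x\in G_j,\ x'\in\Gamma).\tag{5.1}$$

For $j=0$ this is Proposition 4.4. Assume it holds for some $j$, and drop this index from $\kappa$ and $\mu$.

### 5.1 Almost monotonicity

Let $x\in G_j$ and $t_0=\tau(x)$. Identify $\Omega$ with $\Omega(t_0)$. Use coordinates in which $\xi$ is a normal coordinate on $\Gamma(t_0)$ centred at $x$, and $y$ is the distance to $\Gamma(t_0)$.

Let $p$ be the polynomial of Lemma 4.5 for $\varphi(t_0)$. Solving recursively in powers of $y$, we find a polynomial $P$ of degree less than $\mu$ with $P=p$ and $\partial_yP=0$ on $\{y=0\}$, and $\Delta_gP=O(|z|^{\mu-2})$. Set $V_x=v(t_0)+P$ and $\phi=p-\varphi(t_0)$. Then

$$\Delta_gV_x=O(|z|^{\mu-2}),\qquad V_x=U(t_0)+\phi\ \text{ and }\ -\partial_yV_x=W(t_0)/J(t_0)\ \text{ on }\{y=0\}.\tag{5.2}$$

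In particular, $V_x$ and $\nabla V_x$ vanish at the origin. The polynomial $p$ is unique and satisfies uniform bounds, so $V_x$ depends continuously on $x\in G_j$. Define
$$H_x(r)=\big(\|V_x\|_r^2+r^{2\kappa}\big)^{1/2},\qquad n_x(r)=\log_2\frac{H_x(r)}{H_x(r/2)},\qquad V_{x,r}=\frac{V_x(r\,\cdot)}{H_x(r)}.$$

**Lemma 5.1.** *For dyadic $r'\le r\le r_1$, we have $n_x(r)\le C$ and $n_x(r')\le n_x(r)+Cr^{1/8}$.*

*Proof.* We omit $x$. Lemma 3.2 applies to $V(r\,\cdot)/H(2r)$ with $\varepsilon=Cr^{1/8}$. With (T2), it gives a function $\bar H$ such that $\bar H(r/2)^2\le\bar H(r)\bar H(r/4)$, and $|H-\bar H|\le Cr^{1/8}H(2r)$ at $r$, $r/2$ and $r/4$. Put $n_*=2\kappa+d+4$. For $r$ below a uniform $r_*$, it follows that
$$n(2r),\,n(r)\le n_*\quad\Longrightarrow\quad n(r/2)\le n(r)+Cr^{1/8}.$$
Decrease $r_*$ so that these errors sum to at most $1$ over dyadic radii.

Since $r^\kappa\le H(r)\le C$, some dyadic $r\in[r_1,r_*]$ has $n(2r)+n(r)\le2\kappa+1$, with $r_1>0$ uniform. Always $n\ge-(d+1)/2$, so both terms are at most $n_*-1$. Now iterate the implication from this radius. ∎

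Consequently $\lambda_j(x)=\lim_{k\to\infty}n_x(2^{-k})\le\kappa$ exists and is upper semicontinuous on $G_j$. Moreover,

$$n_x(r)\ge\lambda_j(x)-Cr^{1/8}\ \ (r\text{ dyadic}),\qquad H_x(r)\le Cr^{\lambda_j(x)}.\tag{5.3}$$

**Lemma 5.2.** *Let $x_k\to x_0$ in $G_j$, with $\lambda_j(x_k)\to\lambda_j(x_0)=:\lambda<\kappa$, and let $r_k\to0$. A subsequence of $V_{x_k,r_k}$ converges in $C^1_{\rm loc}$ to a $\lambda$-homogeneous flat solution $V_0$ with $\|V_0\|_1=1$. Moreover, $\lambda>1$.*

*Proof.* By Lemma 5.1, (5.3) and continuity in $x$, we have $n_{x_k}(r)\to\lambda$ as $k\to\infty$ and $r\to0$ dyadically. Hence $r_k^\kappa=o(H_{x_k}(r_k))$. By (T1), a subsequence converges to a flat solution with $\|V_0\|_1=1$. It satisfies $\|V_0\|_{2\rho}=2^\lambda\|V_0\|_\rho$ along a two-sided geometric sequence of radii with ratio $2$. By (T2) it is $\lambda$-homogeneous. Its value and gradient vanish at the origin, so $\lambda>1$. ∎

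### 5.2 Comparison of different times

Let $x'$ be close to $x$, with coordinate $\xi'$. Put $t=\tau(x')$ and $\delta=|t-t_0|$, and let $\pm$ be the sign of $t-t_0$. Define
$$Z=E_{t_0}|U(t)-U(t_0)|+\delta u_*(t_0),\qquad m(\rho)=Z(0,\rho),\qquad V^t=V_x\pm Z .$$
The function $Z$ is harmonic and non-negative. By (4.3), on $\{y=0\}$,

$$V^t=U(t)+\phi,\qquad-\partial_yV^t=W(t)/J(t_0)+\varrho,\qquad\|\varrho\|_{C^{1/4}}\le C\delta^{17/16}.\tag{5.4}$$

For small $\rho$ and $\delta$, we claim that

$$m(\rho)\ge c\delta\rho,\qquad c\,m(\rho)\,y/\rho\le Z\le C\,m(\rho)\ \text{ in }B^+_{4\rho}.\tag{5.5}$$

The lower bounds follow from $Z\ge\delta u_*$, Harnack's inequality and Hopf's lemma. For the upper bound, the monotonicity of $W$ gives $-\partial_yZ\le C\delta^{17/16}$. Thus $Z+\delta u_*\le2Z$ is a subsolution of the Neumann problem. Harnack chains give $Z\le Cm(\rho)(\rho/y)^M$ in $B_{8\rho}^+$, for some $M$. The local maximum principle with an integrability exponent below $1/M$ completes the proof.

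**Lemma 5.3.** *Let $|\xi'|\le r$, with $r$ small. Then*

$$\sup_{B^+_{Rr}}Z\le CRH_x(r)\quad(R\ge1,\ Rr\text{ small}),\qquad\delta\le CH_x(r)/r.\tag{5.6}$$

*If also $x'\in G_j$, then for each fixed $R$ and all small $r$,*

$$\sup_{B^+_{Rr}}|V_{x'}-V^t(\xi'+\cdot)|\le C_Rr^\gamma H_x(r).\tag{5.7}$$

*Here the frames at $x$ and $x'$ are chosen within $O(r)$ of each other.*

*Proof.* Write $m=m(r)$ and $H=H_x(r)$. By (5.4), (5.5) and (T1), the function $V^t(r\,\cdot)$ has norm at most $C(H+m)$ in $C^{1,1/4}(B_2^+)$. Both $U(t)$ and $W(t)$ vanish at $x'$, and $\delta\le Cr$. Hence $|V^t(\xi',0)|\le CH$ and $r|\partial_yV^t(\xi',0)|\le Cr^{1/16}m$. For $0<\vartheta<1$ we obtain
$$c\vartheta m\le Z(\xi',\vartheta r)\le\big(|V_x|+|V^t|\big)(\xi',\vartheta r)\le CH+C\big(\vartheta r^{1/16}+\vartheta^{5/4}\big)m.$$
Choosing $\vartheta$ and $r$ small gives $m\le CH$. By (5.5), $m(Rr)\le CRm$, and (5.6) follows.

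For (5.7), rescale both functions by $r$ and divide them by $H'=H_x(r)+H_{x'}(r)$. They are then locally bounded in $C^{1,1/4}$. By Lemma 3.2, each is within $Cr^\gamma$ of a flat solution in $C^1(B_{2R}^+)$. By (5.2) and (5.4), their Cauchy data are given, up to $Cr^\gamma$, by the same functions $U(t)$ and $W(t)$, read in two rescaled charts that differ by $O(r)$. Stability of the Cauchy problem gives (5.7) with $H'$ on the right. This in turn implies $H'\le CH$. ∎

### 5.3 The induction

Set $G_{j+1}=\{x\in G_j:\lambda_j(x)=\kappa_j\}$. By (5.3) and (5.6), condition (5.1) holds on $G_{j+1}$ with exponent $\kappa_j-1=\theta_{j+1}$. This closes the induction. On $G_{j+1}$, the functions $V_x$ at the two levels differ by $O(|z|^{\mu_j})$, so $\lambda_{j+1}\ge\kappa_j$.

Define the *frequency* by $\lambda=\lambda_j$ on $G_j\setminus G_{j+1}$ and $\lambda=\infty$ on $\bigcap_jG_j$. By Lemma 5.2 and (T3),
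$$\lambda(x)\in\{3/2,2,3\}\cup[3+c_d,\infty].$$
The set $\{\lambda\ge2\}=\{\lambda_0\ge2\}$ is closed in $G$. For every finite $\ell\le\lambda(x)$, (5.3), (5.6) and (T1) give

$$|\tau(x')-\tau(x)|+W(x',\tau(x))\le C\operatorname{dist}(x,x')^{\ell-1}.\tag{5.8}$$

Points with $\lambda\ge2$ are therefore singular. Proposition 7.1, which does not use Section 6, shows that points with $\lambda=3/2$ are regular. Hence $\Sigma=\{\lambda\ge2\}$, and the closedness assertions in Theorem 2.3 follow. We write $\Sigma_\lambda$ for the set of points of frequency $\lambda$.

## 6 The singular set

### 6.1 Dimension reduction and cleaning

**Lemma 6.1.** *In Lemma 5.2, suppose $\lambda\ge2$. Let $x_k'\in G_j$ satisfy $\lambda_j(x_k')\to\lambda$ and have coordinates $r_k\xi_k$ about $x_k$, with $\xi_k\to\xi_\infty$. Then $V_0$ is invariant in the direction $\xi_\infty$. Moreover,*
$$V_{x_k',r_k}\to V_0,\qquad H_{x_k'}(r_k)/H_{x_k}(r_k)\to1,\qquad m(r_k)=o(H_{x_k}(r_k)).$$

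*Proof.* Along a subsequence, $V_{x_k',r_k}$ tends to a $\lambda$-homogeneous $V_1$ of unit norm. By Lemma 5.3, the ratio $H_{x'_k}(r_k)/H_{x_k}(r_k)$ tends to some $c<\infty$, and
$$cV_1(\cdot-\xi_\infty)=V_0\pm Z_\infty,\qquad0\le Z_\infty\le C(1+|z|).$$
Blowing down gives $cV_1=V_0$, so $c=1$. Thus $V_0(\cdot-\xi_\infty)-V_0$ has a sign and at most linear growth. Its blow-down of order $\lambda-1$ is $-\partial_{\xi_\infty}V_0$. If $\lambda>2$, this vanishes by the growth bound. If $\lambda=2$, it is a linear function of $\xi$ with a sign, so it vanishes too. Hence $Z_\infty=0$. ∎

The function $V_0$ cannot depend on $y$ alone, so its invariant directions form a subspace of dimension at most $d-1$. Take $x_k=x_0$ in the lemma and argue by contradiction. This verifies (G1) on each set $\Sigma\cap(G_j\setminus G_{j+1})$, with $f=\lambda$. For $d\ge2$ we conclude that

$$\dim\{2\le\lambda<\infty\}\le d-1.\tag{6.1}$$

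**Lemma 6.2.** *Let $\lambda\in\{2,3\}$, $x_0\in\Sigma_\lambda$ and $\varepsilon>0$. If $x,x'\in\Sigma_\lambda$ are close to $x_0$, and $|\xi'|\le r$ with $r$ small, then*
$$|\tau(x')-\tau(x)|\le Cr^{2-\varepsilon}\,m(r)/H_x(r)\le Cr^{2-\varepsilon}.$$

*Proof.* The second inequality is (5.6). For $\lambda=3$, the first follows from (5.3) and (5.5). For $\lambda=2$, it suffices to show $m(r)\ge c\delta r^\varepsilon$.

The function $Z'=Z-\delta u_*/2\ge\delta u_*/2$ is harmonic. By (5.4), $-\partial_yZ'\ge0$ outside $K=\{W(\min(t,t_0))>0\}$. A blow-up of degree two is positive on $\{y=0\}$ away from a hyperplane of $\mathbb R^d$. Apply Lemma 5.2 at whichever of $x,x'$ is depleted first. For $r\le\rho$, it shows that $K\cap B_\rho'$ lies in a slab of width $o(\rho)$, as $\rho\to0$ and $x,x'\to x_0$.

Let $b$ be harmonic in $B_\rho^+$, zero on the slab, and with zero normal derivative on the rest of $B_\rho'$. On the half sphere, let it equal a fixed rescaled bump function supported in $\{y>\rho/2\}$. By Harnack's inequality and comparison, $Z'\ge cZ'(0,\rho)\,b$.

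A plane of codimension two has zero capacity. So $b(\rho\,\cdot)$ converges, locally uniformly in the interior, to the solution without a slab, which is bounded below in $B^+_{1/2}$. For any fixed $\vartheta<1/2$, we obtain
$$Z'(0,\vartheta\rho)\ge c_0Z'(0,\rho)$$
once $\rho$ is small and $x,x'$ are close to $x_0$. The constant $c_0$ does not depend on $\vartheta$. Choose $\vartheta^\varepsilon\le c_0$ and iterate. ∎

### 6.2 A power gain at frequencies two and three

This subsection is needed only for $d\ge3$. Fix $\lambda\in\{2,3\}$ and $x_0\in\Sigma_\lambda$. We work at the level $j$ with $\kappa_j=\lambda+1/4$, and measure distances in the metric of $\Gamma(\tau(x_0))$.

Let $\mathcal C$ be the set of $\lambda$-homogeneous flat solutions with $d-1$ invariant directions. These are the non-negative multiples of $(\xi\cdot e)^2-y^2$ if $\lambda=2$, and of $y^3-3(\xi\cdot e)^2y$ if $\lambda=3$. Let $\sigma=\frac13\min\{\gamma,\frac18\}$, with $\gamma$ from (5.7), and set
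$$\mathcal E(x,r)=\min_{p\in\mathcal C}\|V_{x,r}-p\|_8+r^\sigma .$$

**Lemma 6.3.** *Let $x_k\to x_0$ in $\Sigma_\lambda$, let $r_k^\sigma\le\varepsilon_k\to0$, and let $p_k\in\mathcal C$. Suppose that $Q_k=(V_{x_k,r_k}-p_k)/\varepsilon_k$ is bounded in $L^2(B_R^+)$. Then a subsequence converges, in $L^2$ of every smaller half ball, to a function $Q=O(|z|^\lambda)$. The even ($\lambda=2$) or odd ($\lambda=3$) extension of $Q$ is harmonic.*

*Proof.* By Lemma 3.2, we may replace $V_{x_k,r_k}$ by a flat solution $\bar V_k$, with error $O(r_k^{1/8})=o(\varepsilon_k^2)$. Along a subsequence, $\bar V_k$ and $p_k$ converge in $C^1_{\rm loc}$ to some $p\in\mathcal C\setminus\{0\}$. Let $\Pi$ be its $(d-1)$-plane of invariance. On $\{y=0\}$,

$$\varepsilon_k^2\,Q_k\partial_yQ_k=\bar V_k(-\partial_yp_k)+p_k(-\partial_y\bar V_k)\ge0.\tag{6.2}$$

So the even extension of $Q_k^2$ is subharmonic, $Q_k$ is locally bounded, and $\int\chi^2|\nabla Q_k|^2\le4\int Q_k^2|\nabla\chi|^2$ for cut-offs $\chi$.

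Away from $\Pi$, the functions $Q_k$ eventually satisfy a homogeneous Neumann ($\lambda=2$) or Dirichlet ($\lambda=3$) condition, so a subsequence converges smoothly there. Since $\Pi$ has zero capacity, the last inequality shows that no energy concentrates on it. Hence $Q_k\to Q$ strongly in $H^1_{\rm loc}$, and the extension of $Q$ is harmonic. Integration by parts then gives $\int_{B_\rho'}Q_k\partial_yQ_k\to0$ for $\rho<R$.

Consider the Weiss energy
$$\mathcal W_\rho(V)=\int_{B_\rho^+}|\nabla V|^2-\frac\lambda\rho\int_{\partial B_\rho\cap\{y>0\}}V^2.$$
By the proof of Lemma 5.2, $r_k^{2\kappa}\le Cr_k^{1/8}H_{x_k}(r_k)^2$. Thus (5.3) and (T2) give $\mathcal W_\rho(\bar V_k)\ge-C_\rho r_k^{1/8}$. On the other hand, by (6.2),
$$\mathcal W_\rho(\bar V_k)=\varepsilon_k^2\mathcal W_\rho(Q_k)+2\int_{B_\rho'}\bar V_k(-\partial_yp_k)=\varepsilon_k^2\big(\mathcal W_\rho(Q)+o(1)\big).$$
So $\mathcal W_\rho(Q)\ge0$ for every $\rho<R$. A harmonic function with this property vanishes to order $\lambda$ at the origin. ∎

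**Lemma 6.4.** *There is $C_0=C_0(d)$ such that the following holds for each $\vartheta\in(0,1/8)$, provided $x\in\Sigma_\lambda$ is close enough to $x_0$ and $r$ is small enough.*

1. *For every $x'\in\Sigma_\lambda\cap B_r(x)$, we have $m(r)\le C_0\,\mathcal E(x,r)H_x(r)$.*
2. *Every $\vartheta r$-separated set $\{x^i\}\subset\Sigma_\lambda\cap B_r(x)$ satisfies $\sum_i\mathcal E(x^i,\vartheta r)\le C_0\vartheta^{\sigma+1-d}\mathcal E(x,r)$.*

*Proof.* Take any sequences $x_k\to x_0$, $r_k\to0$ and points $x_k^i$. It suffices to prove both bounds along a subsequence. We may assume that the number of points is fixed and that their rescaled coordinates $\xi_k^i$ converge to $\xi^i$. Put $\mathcal E_k=\mathcal E(x_k,r_k)$.

Suppose first that $\mathcal E_k$ has a positive limit. Then $V_0\notin\mathcal C$. By Lemma 6.1, the $\xi^i$ lie in a $(d-2)$-plane, so there are at most $C\vartheta^{2-d}$ of them. The same lemma gives $\mathcal E(x_k^i,\vartheta r_k)/\mathcal E_k\to1$ and $m=o(H)$. Both claims follow.

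Now suppose $\mathcal E_k\to0$. Let $p_k$ be optimal, and rotate so that it depends only on $(\xi_1,y)$. By Lemma 6.3, $Q_k=(V_{x_k,r_k}-p_k)/\mathcal E_k\to Q$, with $\|Q\|_8\le1$. By Lemma 6.1, each $\xi^i$ lies in $\Pi=\{\xi_1=y=0\}$.

Fix $i$. Let $Z_k=Z(r_k\cdot)/H_{x_k}(r_k)$ be the increment belonging to $x_k^i$, and set $m_k=Z_k(0,1)\to0$. If $m_k\neq0$, then $Z_k/m_k\to y^{\lambda-2}$ in $L^2_{\rm loc}$. Indeed, by (5.5) any limit is non-negative, locally bounded and harmonic in the half space. By (5.4) and Lemma 6.1, it satisfies the homogeneous Neumann or Dirichlet condition off $\Pi$, which is removable. Liouville's theorem identifies it.

By (5.7),
$$\frac{V_{x_k^i}(r_k\cdot)}{H_{x_k}(r_k)}-p_k=(\mathcal E_kQ_k\pm Z_k)(\xi_k^i+\cdot)+\big(p_k(\xi_k^i+\cdot)-p_k\big)+o(\mathcal E_k)\quad\text{in }B_4^+.$$
Divide by $\varepsilon_k=\mathcal E_k+m_k+\operatorname{dist}(\xi_k^i,\Pi)$. The limit has the form
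$$a\,Q(\xi^i+\cdot)+(b+c\,\xi_1)\,y^{\lambda-2},\qquad(a,b,c)\ne0,$$
with $a=\lim\mathcal E_k/\varepsilon_k$ and $|b|=\lim m_k/\varepsilon_k$. By Lemma 6.3 at the points $x_k^i$, this limit is $O(|z|^\lambda)$. Hence $a>0$. Writing $\hat Q=\partial_y^{\lambda-2}Q|_\Pi$, we also get
$$|b|/a=|\hat Q(\xi^i)|\le C,\qquad\nabla\hat Q(\xi^i)=0 .$$
The first relation proves (1).

The part of degree $\lambda$ of the limit is determined by the Hessian in $\xi$ of $\partial_y^{\lambda-2}Q$ at $\xi^i$. The entries in its first row and column are tangent to $\mathcal C$. They are absorbed, up to $O(\mathcal E_k^2)$, by rotating $p_k$ and multiplying it by a constant. Therefore
$$\limsup_k\ \mathcal E(x_k^i,\vartheta r_k)/\mathcal E_k\le C\big(|D^2\hat Q(\xi^i)|+\vartheta^\sigma\big).$$

There are at most $C\vartheta^{1-d}$ points $\xi^i$, and $\|\hat Q\|_{C^3(\Pi\cap B_2)}\le C$. Suppose $|D^2\hat Q(\xi^i)|\ge\vartheta^{1/2}$. Then the critical points of $\hat Q$ within distance $c\vartheta^{1/2}$ of $\xi^i$ lie on a uniformly Lipschitz hypersurface of $\Pi$. The number of such $\xi^i$ is thus at most $C\vartheta^{-(d-1)/2}\vartheta^{-(d-2)/2}=C\vartheta^{3/2-d}$. Summing over $i$ proves (2). ∎

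### 6.3 Proof of Theorem 2.4

By (5.8) and (G2), $\dim\tau(\Sigma_\infty)=0$.

If $d\le2$, apply (G2) with $\beta=1$ and $\theta=2$ to $\Sigma_2$ and to $\{3\le\lambda<\infty\}$. The hypotheses hold by (6.1), Lemma 6.2 and (5.8). This proves (1).

Let $d\ge3$. For $\{3<\lambda<\infty\}$, apply (G2) with $\beta=d-1$ and $\theta=2+c_d$. By countable covering, it remains to treat $K=\Sigma_\lambda\cap B_{r_0}(x_0)$, where $\lambda\in\{2,3\}$, $x_0\in\Sigma_\lambda$ and $r_0$ is small.

Fix $\vartheta$ with $C_0\le\vartheta^{-\sigma/4}$, and let $r_n=\vartheta^nr_0$. Starting from $B_{r_0}(x_0)$, replace each ball $B$ of radius $r_n$ by the balls of radius $r_{n+1}$ about a maximal $r_{n+1}$-separated subset of $K\cap B$. Each generation covers $K$. By Lemma 6.4(2), the sum of $\mathcal E$ over generation $n$ is at most $Cr_n^{1-d+3\sigma/4}$. Since $\mathcal E\ge r_n^\sigma$, that generation has at most $Cr_n^{-d}$ balls. Lemma 6.4(1) and Lemma 6.2, with $\varepsilon=\sigma/4$, give

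$$\sum_B\operatorname{diam}\tau(K\cap B)\le Cr_n^{3-d+\sigma/2}.\tag{6.3}$$

If $d=3$, Hölder's inequality gives $\dim\tau(K)\le3/(3+\sigma/2)<1$. If $d\ge4$, then (6.3) bounds the integral in $t$ of the number of balls meeting $K\cap\mathcal F(t)$. By Fatou's lemma, $\mathcal H^{d-3-\sigma/2}(K\cap\mathcal F(t))<\infty$ for almost every $t$. ∎

## 7 The regular set

### 7.1 Expansion at regular points

We work at level $j=0$.

**Proposition 7.1.** *On the open set $\{\lambda=3/2\}$ there are a continuous function $b>0$ and a continuous unit vector $e$ such that, locally uniformly in $x$,*

$$|\nabla V_x(z)-b(x)\nabla\mathcal P_{e(x)}(z)|\le C|z|^{1/2+\gamma}.\tag{7.1}$$

*Proof.* By Lemma 5.2, for small $r$ a fixed multiple $V$ of $V_{x,r}$ is close to some $\mathcal P_e$, locally uniformly in $x$. By Lemma 3.2, $V$ is within $C\vartheta$ in $C^1(B_1^+)$ of a flat solution $\bar V$, where $\vartheta=r^\gamma$.

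Apply (T4) at the free boundary point $\xi_0$ of $\bar V$ nearest to the origin. The vector $\xi_0$ is parallel to $e'$, so $c|\xi_0|^{1/2}\le|\nabla\bar V(0)|\le C\vartheta$. It follows that $|\nabla V-b\nabla\mathcal P_{e'}|\le C\vartheta^{1/2+\gamma}$ in $B_\vartheta^+$. Scale back and set $\rho=r\vartheta$. For every small $\rho$ we obtain $b_\rho$ and $e_\rho$ such that
$$|\nabla V_x-b_\rho\nabla\mathcal P_{e_\rho}|\le Cb_\rho\,\rho^{1/2+\gamma}\quad\text{in }B_\rho^+ .$$
Comparing $\rho$ with $\rho/2$ gives $|b_{\rho/2}/b_\rho-1|+|e_{\rho/2}-e_\rho|\le C\rho^\gamma$. Summation proves (7.1) with $b>0$. Continuity follows because the estimate is uniform and $V_x$ is continuous in $x$. ∎

*Proof of Theorem 2.3(1).* Let $t=\tau(x)$. By (5.2) and (7.1), near $x$ we have $U(t)>0$ where $\xi\cdot e>C|\xi|^{1+2\gamma}$, and $W(t)>0$ where $\xi\cdot e<-C|\xi|^{1+2\gamma}$. This holds uniformly at all nearby points of $\mathcal F(t)$, and $e$ is continuous. So $\mathcal F(t)$ is a $C^{1,\gamma}$ graph separating the two sets. The behaviour of $W(t)$ follows from (7.1) at the nearest point of $\mathcal F(t)$. ∎

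### 7.2 Finite speed

Fix $t_*\in(0,T)\setminus\mathcal S$ with $\mathcal F(t_*)\ne\emptyset$. Approximate $\mathcal F(t_*)$ by a smooth closed hypersurface $S$, and $-e$ by a smooth vector field. The flow of this field gives coordinates $(\omega,\xi)$ near $\mathcal F(t_*)$, with $\omega\in S$ and $\xi$ now a scalar, in which $\tau$ increases strictly with $\xi$. For $t$ in an open interval $I\ni t_*$,
$$\mathcal F(t)=\{\xi=\psi(\omega,t)\},$$
where $\psi$ is uniformly Lipschitz in $\omega$. By (7.1), for small $\ell>0$ and a new coefficient $b\asymp1$,

$$U(\omega,\psi-\ell,t)=b(\omega,t)\,\ell^{3/2}\big(1+O(\ell^\gamma)\big),\qquad-\partial_\xi U(\omega,\psi-\ell,t)\asymp\ell^{1/2}.\tag{7.2}$$

**Lemma 7.2.** *After shrinking $I$, we have $c(t-s)\le\psi(\omega,t)-\psi(\omega,s)\le C(t-s)$ for $s<t$ in $I$.*

*Proof.* The lower bound is Proposition 4.4. For the upper bound, let $Y$ be $-\partial_\xi$, cut off outside a thin collar. Choose a smooth $\zeta_0\ge0$, supported in $\{\tau<\inf I\}$, such that for $t\in I$,
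$$\zeta:=YU(t)+\zeta_0\asymp\operatorname{dist}(\cdot,\{\tau\ge t\})^{1/2}.$$
In $\{\tau<t\}$ we have $\Lambda_t\zeta=YF(t)+[\Lambda_t,Y]U(t)+\Lambda_t\zeta_0$. The right side is bounded in $C^{1/4}$, because $\varphi(t)$ is bounded in $C^{2,1/4}$. So $\zeta$ is locally $C^{1,1/4}$ there.

Let $a$ be small and $0<\zeta(x)<a$. The function $(\zeta-a)_+$ vanishes near $x$. It exceeds $a$ on a ball of radius $a^2$ within distance $Ca^2$ of $x$. Hopf's lemma at scale $a^2$ gives $\Lambda_t(\zeta-a)_+(x)\le-c/a$. We may therefore fix $a$ so that $\Lambda_t\min(\zeta,a)\ge1$ on $\{0<\zeta<a\}$.

The difference $U(t)-U(s)$ vanishes where $\zeta=0$ and is at most $C(t-s)$. By (4.3), its image under $\Lambda_t$ is also at most $C(t-s)$. The maximum principle gives $U(t)-U(s)\le C(t-s)\min(\zeta,a)$. Evaluate this on $\mathcal F(s)$, with $\ell=\psi(\omega,t)-\psi(\omega,s)$. By (7.2), $\ell^{3/2}\le C(t-s)\ell^{1/2}$. ∎

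Thus $\psi$ is Lipschitz. By (7.2), the values of $b$ at two points at distance $h$ differ by at most $C(h\ell^{-3/2}+\ell^\gamma)$, for every small $\ell$. So $b\in C^{6\delta}$ for some fixed $\delta>0$ with $6\delta\le\gamma/2\le1/4$.

### 7.3 Smoothness in space and time

Suppose $\psi\in C^\beta_{\rm loc}(S\times I)$ with $\beta\ge1$, where $\beta=1$ means Lipschitz. We show that $\psi\in C^{\beta'}_{\rm loc}$ for every $\beta'<\beta+\delta$. Since $\delta$ does not depend on $\beta$, this gives $\psi\in C^\infty$. With Lemma 7.2, it proves Theorem 2.3(2).

**Step 1: flows that almost preserve the free boundary.** Fix $I'\Subset I$. Mollification in charts gives $\psi_\varepsilon$ with
$$|\psi-\psi_\varepsilon|\le C\varepsilon^\beta,\qquad\partial_t\psi_\varepsilon\ge c,\qquad|D^k\psi_\varepsilon|\le C_k\varepsilon^{1-k}\quad(k\ge1).$$
We use a positive kernel if $\beta=1$, and a kernel with vanishing moments otherwise. Introduce coordinates $(\omega,s)$ on $\Gamma$ by $\xi=\psi_\varepsilon(\omega,s)$. Then $|\tau-s|\le C_1\varepsilon^\beta$.

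Let $X_S$ be a smooth vector field on $S$ and let $|a|\le1$. Let $X$ equal $X_S+a\partial_s$ for $s\in I'$, and cut it off in $s$ outside $I'$. Write $y=\operatorname{dist}(\cdot,\Gamma)$. Extend $X$ to $\Omega$, tangent to the level sets of $y$ and supported in $\{y\le\varepsilon\}$, with $|D^kX|\le C_k\varepsilon^{-k}$. Let $\Theta$ be its flow. For a small $\kappa>0$, set
$$h=\varepsilon^{1+\kappa},\qquad T_h(x,t)=(\Theta_hx,\,t+ah),\qquad\mathsf Dg=g\circ T_h-g.$$
Since $X$ does not depend on time, $\mathsf D$ commutes with time translations.

Let $O_t\subset\Gamma$ be the open region on the depleted side of $\{s=t-C_1\varepsilon^\beta\}$. Then $\Theta_hO_t=O_{t+ah}$, and $W(t)=0$ on $O_t$. Off $O_t$ we have $\tau\ge t-2C_1\varepsilon^\beta$, and hence $U(t)\le C\varepsilon^{3\beta/2}$.

Write $g\lesssim\varepsilon^p$ if $|g|\le C_{p'}\varepsilon^{p'}$ for every $p'<p$, locally uniformly in $t\in I'$.

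**Step 2: differences of the solution.** Let $v$ be as in (4.5). Define $f(t)\in H^1_e$ by $a_t(f,\eta)=-\dot a_t(v,\eta)$ for all $\eta\in H_e^1$. Its trace is $\dot N_tW(t)$. We claim that

$$\mathsf D^kv,\ \mathsf D^kf\lesssim\varepsilon^{\pi_k}\ \text{ in }\Omega,\qquad\pi_k=\min\{3\beta/2,\,k\kappa\}.\tag{7.3}$$

We first record a potential estimate. Let $g$ be one of the functions $\mathsf D^iv\circ T_{jh}$ or $\mathsf D^if\circ T_{jh}$. Schauder and interior estimates give $|g|+|\nabla g|\le C$ and $|D^ng|\le C_ny^{-n}$ for spatial derivatives. By interpolation, $|\nabla g|\le C_\sigma y^{\sigma-1}\|g\|_\infty^{1-2\sigma}$ for every small $\sigma>0$. The Green function of $a_t$ on $H_e^1$ has gradient $O(|z-z'|^{-d})$, and this is integrable against $y^{\sigma-1}$, uniformly in the pole. Hence, for $\mathcal G\in H_e^1$,

$$a_t(\mathcal G,\eta)=\int_\Omega\mathbf F\cdot\nabla\eta\ \ \forall\eta\in H^1_e,\quad|\mathbf F|\le|\nabla g|\quad\Longrightarrow\quad\|\mathcal G\|_\infty\le C_\sigma\|g\|_\infty^{1-2\sigma}.\tag{7.4}$$

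We prove (7.3) by induction on $k$. The case $k=0$ is clear. The pullbacks of the forms $a_t$ and $\dot a_t$ under $T_h$ have coefficients whose $j$th derivatives in $h$ are $O(\varepsilon^{-j})$. Their $j$th differences are therefore $O(\varepsilon^{j\kappa})$. The discrete Leibniz rule gives
$$a_t(\mathsf D^kv,\eta)=\int_\Omega\mathbf F_1\cdot\nabla\eta+\int_{\Gamma\setminus O_t}W_k\eta,\qquad a_t(\mathsf D^kf,\eta)=\int_\Omega(\mathbf F_2-\dot A\nabla\mathsf D^kv)\cdot\nabla\eta,$$
where $W_k$ is bounded and
$$|\mathbf F_1|+|\mathbf F_2|\le C\sum_{j=1}^k\varepsilon^{j\kappa}\Big(|\nabla(\mathsf D^{k-j}v\circ T_{jh})|+|\nabla(\mathsf D^{k-j}f\circ T_{jh})|\Big).$$
By (7.4) and the induction hypothesis, the potentials $\mathcal G_i$ of $\mathbf F_i$ satisfy $\mathcal G_i\lesssim\varepsilon^{\pi_k}$.

Suppose $\mathsf D^kv\lesssim\varepsilon^p$ for some $p\in[0,\pi_k]$. Then $\mathsf D^kf\lesssim\varepsilon^p$ by (7.4). Split the memory integral in (4.2) using a smooth cut-off in the time lag, between $\sqrt\varepsilon$ and $2\sqrt\varepsilon$.

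- The recent part is a convolution of $f$ in time, with a kernel of mass $O(\sqrt\varepsilon)$. Its $k$th difference is $\lesssim\varepsilon^{p+1/2}$.
- By Lemma 4.3 and Proposition 4.4, the old part has $n$th derivatives in $(x,t)$ of size $O(\varepsilon^{-n/2})$ on $\{\tau\ge t-\sqrt\varepsilon/2\}$.

Therefore

$$\mathsf D^k\varphi\lesssim\varepsilon^{\min\{k\kappa,\,p+1/2\}}\quad\text{on }\{\tau\ge t-\sqrt\varepsilon/4\}.\tag{7.5}$$

On $\Gamma\setminus O_t$, this gives $\mathsf D^kv=\mathsf D^kU-\mathsf D^k\varphi\lesssim\varepsilon^{\min\{\pi_k,\,p+1/2\}}$. The function $\mathsf D^kv-\mathcal G_1$ is $a_t$-harmonic, with zero conormal derivative on $O_t$. By the maximum principle, the same bound holds in $\Omega$. Starting from $p=0$, we reach $p=\pi_k$ in finitely many steps. This proves (7.3). It also gives $\mathsf D^kU\lesssim\varepsilon^{\pi_k}$ on the set in (7.5).

**Step 3: differences of the free boundary.** Let $r=\varepsilon^{\beta-4\delta}$, so that $\varepsilon^\beta\ll r\ll\sqrt\varepsilon$. On $S\times I'$, define
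$$\mathcal U=U\big(\omega,\psi_\varepsilon(\omega,t-r),t\big),\qquad\ell=\psi_\varepsilon(\omega,t)-\psi_\varepsilon(\omega,t-r)\asymp r.$$
Let $\mathsf D$ also denote the difference of step $h$ along the flow of $X_S+a\partial_t$. By Step 2, $\mathsf D^k\mathcal U\lesssim\varepsilon^{\pi_k}$. Also $|\mathsf D^k\ell|\le Cr\varepsilon^{k\kappa}$ and $|\mathsf D^k\ell^{-1/2}|\le Cr^{-1/2}\varepsilon^{k\kappa}$.

Fix an integer $M\ge3\beta/(2\kappa)$. Consider an orbit segment of duration $Mh$, and let $b_0$ be the value of $b$ at its start. On this segment, (7.2) gives
$$\mathcal U=b_0(\ell+\psi-\psi_\varepsilon)^{3/2}\big(1+O(\varepsilon^{6\delta})\big).$$
Expanding the power, we find
$$\psi=\psi_\varepsilon+\tfrac23\big(b_0^{-1}\mathcal U\ell^{-1/2}-\ell\big)+O\big(\varepsilon^{2\beta}/r+r\varepsilon^{6\delta}\big).$$
The error is $O(\varepsilon^{\beta+2\delta})$. The Leibniz rule gives $\mathsf D^M(\mathcal U\ell^{-1/2})\lesssim r^{-1/2}\varepsilon^{3\beta/2}=\varepsilon^{\beta+2\delta}$. The $M$th differences of $\psi_\varepsilon$ and $\ell$ are smaller still. Hence $\mathsf D^M\psi\lesssim\varepsilon^{\beta+2\delta}$.

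Choose $\kappa$ so that $(1+\kappa)(\beta+\delta)<\beta+2\delta$. Then $|\mathsf D^M\psi|\le Ch^{\beta+\delta}$ for all small $h$, and $M>\beta+\delta$. The bound is uniform as $(X_S,a)$ ranges over the constant unit directions of a chart. The characterisation of Hölder–Zygmund spaces by finite differences gives $\psi\in C^{\beta'}_{\rm loc}$ for every $\beta'<\beta+\delta$. This completes the proof of Theorem 2.3. ∎
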